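\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[The isomorphism problem for homeomorphism $C^*$-algebras]{The isomorphism problem for the $C^*$-algebras associated with generic homeomorphisms and Axiom~A diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism $\sigma$ of a compact metric space $X$ gives rise to a crossed product $C^*$-algebra $C^*(\Sigma)$. For minimal systems this algebra is known to forget much of the dynamics, unless the position of $C(X)$ is also given. We show that every isomorphism between two such algebras induces a conjugacy between the complements of the chain recurrent sets, after reversing time on an invariant clopen set. It follows that, on a residual set of homeomorphisms of any closed connected smooth manifold of dimension at least two, isomorphism of the algebras is the same as flip conjugacy. Morse--Smale diffeomorphisms of these manifolds are determined by their algebras among all topological dynamical systems. Furthermore, every non-transitive Axiom~A diffeomorphism without cycles and without codimension one attractors or repellers is determined by its algebra, up to flip conjugacy, among all Axiom~A diffeomorphisms without cycles. In the appendix, the results on continua near a hyperbolic set that are needed for this are established.
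\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A topological dynamical system $\Sigma=(X,\sigma)$, consisting of a compact space and a homeomorphism, has an involutive Banach algebra $\ell^1(\Sigma)$ and a $C^*$-algebra $C^*(\Sigma)=C(X)\rtimes\Z$ associated with it. Much of what is known about these algebras is obtained through the subalgebra $C(X)$ and its commutant, a maximal abelian subalgebra whose pure states and projections were determined by de Jeu and Tomiyama \cite{dJT}. The present paper is concerned with what can be recovered from $C^*(\Sigma)$ when this subalgebra is \emph{not} given. Call $(X,\sigma)$ and $(Y,\tau)$ flip conjugate if $\sigma$ is topologically conjugate to $\tau$ or to $\tau^{-1}$. Flip conjugate systems have isomorphic algebras. Which relation between two systems corresponds to an isomorphism of their $C^*$-algebras? Tomiyama singled this out as a central problem of the theory \cite{Tom98}; it is known as the general isomorphism problem.

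For isomorphisms that carry $C(X)$ onto $C(Y)$, and topologically free systems, the answer is flip conjugacy on invariant clopen pieces \cite{Tom96,BT}. For isomorphisms of the $\ell^1$-algebras, see \cite{GR}. Arbitrary isomorphisms of the $C^*$-algebras have mainly been studied for minimal systems. There, with exceptions such as the irrational rotations of the circle, the answer is much coarser than flip conjugacy. On the Cantor set it is strong orbit equivalence \cite{GPS}, and minimal diffeomorphisms with very different properties can have isomorphic algebras \cite{Phi}. Minimal systems, however, are far from typical among the homeomorphisms of a manifold. We will show that the typical answer is the opposite one.

The first result holds for arbitrary systems on compact metric spaces. After reversing time on an invariant clopen set, an isomorphism of the algebras induces a canonical conjugacy $h$ between the complements of the chain recurrent sets, cf.\ Theorem~\ref{t:general}. For homeomorphisms of closed connected manifolds of dimension at least two with totally disconnected chain recurrent sets, $h$ extends to the whole manifold. This solves the general isomorphism problem for a residual set of homeomorphisms, cf.\ Theorem~\ref{t:zero} and Corollary~\ref{c:generic}. If one of the systems is Morse--Smale, then nothing needs to be assumed about the other, cf.\ Theorem~\ref{t:MS}. Density of the non-chain-recurrent points alone is not enough for rigidity, as Remark~\ref{r:example} shows.

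The main result, Theorem~\ref{t:axiomA}, concerns Axiom~A diffeomorphisms without cycles, a class that contains all $C^1$-structurally stable diffeomorphisms \cite{Man87}. Suppose that $\sigma$ is such a diffeomorphism, that it is not transitive, and that it has no attractor with one-dimensional stable manifolds and no repeller with one-dimensional unstable manifolds. Then every Axiom~A diffeomorphism without cycles that has the same $C^*$-algebra is flip conjugate to $\sigma$. The basic sets may have positive dimension here, and there is no restriction on those of saddle type. Transitive Anosov diffeomorphisms and codimension one attractors and repellers are not covered. In dimension at least three the latter are rather special: a structurally stable diffeomorphism with an orientable codimension one expanding attractor can only live on a homotopy torus \cite{GZ}.

The conjugacy $h$ is constructed by an index. An isomorphism matches orbits that run between two disjoint limit sets, and it preserves, modulo compact operators, the splitting of such an orbit into a past and a future. Requiring a relative index to vanish then matches the individual points. The Toeplitz operators behind this go back to Pimsner's characterisation of chain recurrence \cite{Pim}. That the orbit space of a proper action can be read off from the crossed product is classical \cite{Gre}, and the closest earlier result known to us is Wang's classification of the $C^*$-algebras of Morse--Smale flows on surfaces \cite{Wan}. The main difficulty is to extend $h$ over a basic set. An orbit may stay near it for an arbitrarily long time, and the algebra gives no direct control over the order of the events during that time. We regain this control by following continua along the stable and unstable directions, using the expansion of continua in the way of Ma\~n\'e \cite{Man79} and Kato \cite{Kat}.

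\medskip
The material is arranged as follows.

Section~\ref{s:prelim} fixes the notation and recalls the facts about limit sets, representations and indices that will be used.

In Section~\ref{s:conjugacy} the conjugacy induced by an isomorphism is constructed. It is defined on all points with disjoint $\alpha$- and $\omega$-limit sets, and this larger domain is needed later on.

Section~\ref{s:zero} contains the applications to generic homeomorphisms and to Morse--Smale diffeomorphisms.

Section~\ref{s:axiomA} is devoted to Axiom~A diffeomorphisms. The purely topological results on continua that it requires are collected in the Appendix.

\section{Preliminaries}\label{s:prelim}

In what follows, $\Sigma=(X,\sigma)$ and $\Sigma'=(Y,\tau)$ are dynamical systems on non-empty compact metric spaces. A set $Z$ is invariant if $\sigma Z=Z$. We write $x_k\to Z$ if $d(x_k,Z)\to0$, and $C_k\to Z$ for sets if this holds for every choice of $x_k\in C_k$. A continuum is a non-empty compact connected set. Each point of a continuum $C$ is joined to $C$ by a path of subcontinua containing it, continuous in the Hausdorff metric. We will often use this to shrink $C$, around a given point, until a diameter has a prescribed value.

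For $K\subset X$, let
\[
\omega(K)=\bigcap_{n}\overline{\bigcup_{j\geq n}\sigma^jK},\qquad
\alpha(K)=\bigcap_{n}\overline{\bigcup_{j\geq n}\sigma^{-j}K}.
\]
We call $K$ \emph{separated} if it is compact and $\alpha(K)\cap\omega(K)=\emptyset$. The set of all $x$ such that $\{x\}$ is separated is denoted by $D(\sigma)$. A limit set of a single point is never the union of two disjoint non-empty closed invariant sets.

An \emph{attractor--repeller pair} $(Z_+,Z_-)$ consists of two disjoint closed invariant sets such that $\omega(x)\subset Z_+$ and $\alpha(x)\subset Z_-$, for all $x$ in $V:=X\setminus(Z_+\cup Z_-)$. The following is well known.

\begin{lem}\label{l:pair}
If $K\subset V$ is compact, then $\omega(K)\subset Z_+$ and $\alpha(K)\subset Z_-$. If $x_k\in V$ and $x_k\to Z_+$, then $x_k=\sigma^{n_k}w_k$, where $n_k\to\infty$ and the $w_k$ lie in a compact subset of $V$.
\end{lem}

\begin{proof}
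Let $O$ be a closed neighbourhood of $Z_+$ that misses $Z_-$. Suppose that $\sigma^{n_k}x_k\notin O$, where $x_k\to x$ in $K$ and $n_k\to\infty$. Since $\omega(x)\subset Z_+$, the orbits of the $x_k$ leave $O$ after longer and longer stays in it. A limit $w$ of the exit points lies in $\sigma O\setminus\inte O\subset V$ and has $\alpha(w)\subset O$, which is impossible. Hence $\omega(K)\subset Z_+$, and likewise $\alpha(K)\subset Z_-$. For the last statement, let $w_k$ be the first point of the orbit of $x_k$ in $O$. It lies in the compact subset $O\setminus\sigma(\inte O)$ of $V$.
\end{proof}

By Conley's theorem \cite{Con,Fra}, the chain recurrent set $R(\sigma)$ is the intersection of all sets $Z_+\cup Z_-$, and each chain component is the intersection of those sets $Z_\pm$ that contain it. We put $W(\sigma)=X\setminus R(\sigma)$. Each point of $W(\sigma)$ has a separated neighbourhood.

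The algebra $C^*(\Sigma)$ is generated by $C(X)$ and a unitary $\delta$ with $\delta f\delta^*=f\circ\sigma^{-1}$. Let $(\xi_n)$ be the standard basis of $\ell^2(\Z)$, $S$ the shift $\xi_n\mapsto\xi_{n+1}$, and $P$ the projection onto the span of the $\xi_n$ with $n\geq0$. We write $\K$ for the compact operators and $\equiv$ for equality modulo $\K$. For $x\in X$, the representation $\pi_x$ is given by
\[
\pi_x(f)\xi_n=f(\sigma^nx)\xi_n,\qquad\pi_x(\delta)=S.
\]
Thus $\pi_{\sigma x}=S^*\pi_x(\cdot)S$. For a closed invariant set $Z$, let $I(Z)=\bigcap_{x\in Z}\ker\pi_x$. This is the ideal generated by $C_0(X\setminus Z)$, and the quotient $C^*(Z)$ is the algebra of the restricted system. The kernel of $\pi_x$ is $I(Z)$, with $Z$ the orbit closure of $x$. We will use the following standard facts, cf.\ \cite[Section~4]{dJT}, \cite{Tom00} and \cite[Chapter~8]{Wil}.
\begin{enumerate}[\upshape (i)]
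\item For a periodic orbit $\gamma$ of period $p$, $C^*(\gamma)\cong C(\T,M_p)$. Every finite dimensional irreducible representation factors through exactly one $C^*(\gamma)$.
\item The representation $\pi_x$ is irreducible precisely when $x$ is aperiodic. Two of these irreducible representations are equivalent precisely when the points are on the same orbit. Their kernels are the primitive ideals of infinite codimension.
\item If $x\in D(\sigma)$, then $x$ is isolated in its orbit closure and the image of $\pi_x$ contains $\K$. Hence every irreducible representation with the same kernel is equivalent to $\pi_x$.
\item The central projections are the characteristic functions of the invariant clopen sets. Indeed, distinct central projections are at distance one, so each of them is fixed by the dual action of $\T$ and lies in $C(X)$.
\end{enumerate}

Finally, two projections $Q_1\equiv Q_2$ have a relative index $[Q_1:Q_2]\in\Z$, cf.\ \cite{ASS}. It is invariant under simultaneous unitary conjugation, it is locally constant in the norm topology, and
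\begin{gather*}
[Q_1:Q_3]=[Q_1:Q_2]+[Q_2:Q_3],\qquad [1-Q_1:1-Q_2]=-[Q_1:Q_2],\\
[P:SPS^*]=1.
\end{gather*}

\section{The conjugacy induced by an isomorphism}\label{s:conjugacy}

In this section $\Phi:C^*(\Sigma)\to C^*(\Sigma')$ is an arbitrary $*$-isomorphism. We first fix the direction of time, then treat a single attractor--repeller pair, and combine the results in Theorem~\ref{t:general}.

A \emph{link} from $x\in X$ to $y\in Y$ is a unitary $U$ such that $U\pi_x(a)U^*=\pi_y(\Phi(a))$, for all $a$. We call $\Phi$ \emph{oriented} if no link satisfies $UPU^*\equiv1-P$. In that case $\Phi^{-1}$ is oriented as well.

If $Y_0\subset Y$ is invariant and clopen, we can reverse time on $Y_0$, that is, replace $\tau$ with $\tau^{-1}$ there. The algebras of the old and the new system are identified by the isomorphism that fixes $C(Y)$ and inverts $\delta$ over $Y_0$.

\begin{lem}\label{l:orient}
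After reversing time on an invariant clopen subset of $Y$, the isomorphism $\Phi$ is oriented.
\end{lem}

\begin{proof}
For $b\in C^*(\Sigma')$, the commutator of $P$ and $\pi_y(b)$ is compact and norm continuous in $y$, since this is so for $b=g\delta^n$. Put $v_y=\pi_y(\Phi(\delta))$, which is $*$-strongly continuous in $y$. Then $v_yPv_y^*-P$ is compact and norm continuous in $y$, so that $\nu(y):=[P:v_yPv_y^*]$ is locally constant. By additivity,
\[
[Q:v_yQv_y^*]=\begin{cases}\nu(y)&\text{if }Q\equiv P,\\-\nu(y)&\text{if }Q\equiv1-P.\end{cases}
\]
Taking $Q=SPS^*$ shows that $\nu(\tau y)=\nu(y)$. If $U$ is a link to $y$ with $UPU^*\equiv1-P$, then $v_y=USU^*$, and taking $Q=UPU^*$ gives $\nu(y)=-1$.

Now reverse time on $Y_0=\nu^{-1}(-1)$. For $y\in Y_0$, this conjugates $\pi_y$ by the reflection $\xi_n\mapsto\xi_{-n}$, which carries $P$ to $1-P$ modulo $\K$. Hence $\nu$ changes sign on $Y_0$, and no longer takes the value $-1$.
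\end{proof}

Call a link $U$ \emph{balanced} if $UPU^*\equiv P$ and $[UPU^*:P]=0$. Let $x$ be aperiodic. The points to which $x$ is linked lie on one orbit, and a link to a given point is unique up to a scalar. Replacing $y$ with $\tau y$ replaces $U$ with $S^*U$, and raises $[UPU^*:P]$ by one. Replacing $x$ with $\sigma x$ replaces $U$ with $US$, and lowers it by one. Therefore, if $x$ has a link with $UPU^*\equiv P$, then it has a balanced link to exactly one point, which we denote by $h(x)$. Moreover, $h(\sigma x)=\tau h(x)$, and the same construction for $\Phi^{-1}$ yields the inverse of $h$.

\begin{prop}\label{p:pair}
Let $\Phi$ be oriented, and let $(Z_+,Z_-)$ be an attractor--repeller pair for $\sigma$. Then there is an attractor--repeller pair $(Z'_+,Z'_-)$ for $\tau$ such that $\Phi(I(Z_\pm))=I(Z'_\pm)$. The map $h$ is defined on $V=X\setminus(Z_+\cup Z_-)$, and is a homeomorphism from $V$ onto $V'=Y\setminus(Z'_+\cup Z'_-)$.
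\end{prop}

\begin{proof}
Let $J=I(Z_+\cup Z_-)$ and $J'=\Phi(J)$. Up to equivalence, the irreducible representations that do not vanish on $J$ are the $\pi_x$ with $x\in V$, and these map $J$ onto $\K$. Define $V'=\{y:\pi_y(J')\neq0\}$, an open invariant set. It contains no periodic points, since $J'$ has no finite dimensional irreducible representations. By the description of the primitive ideals, each primitive ideal that contains $J'$ contains $I(Y\setminus V')$. Hence $J'=I(Y\setminus V')$. The isomorphism $C^*(Y\setminus V')\cong C^*(Z_+)\oplus C^*(Z_-)$ now splits $Y\setminus V'$ into disjoint closed invariant sets $Z'_\pm$, with $\Phi(I(Z_\pm))=I(Z'_\pm)$.

Let $y\in V'$. There is a link $U$ from some $x\in V$ to $y$, so $\pi_y(C_0(V'))\subset\K$. Hence each of $\alpha(y)$ and $\omega(y)$ is contained in $Z'_+$ or in $Z'_-$. Choose $f\in C(X)$ equal to $1$ on $Z_+$ and $0$ on $Z_-$, and choose $g\in C(Y)$ likewise. Then $\Phi(f)-g\in J'$, so
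\[
\pi_y(g)\equiv U\pi_x(f)U^*\equiv UPU^*.
\]
According to the position of the two limit sets, $\pi_y(g)$ is $0$, $1$, $1-P$ or $P$ modulo $\K$. The first two are impossible, and the third is excluded since $\Phi$ is oriented. Thus $\omega(y)\subset Z'_+$, $\alpha(y)\subset Z'_-$, and $UPU^*\equiv P$. We conclude that $(Z'_+,Z'_-)$ is an attractor--repeller pair and, by symmetry, that $h$ is a bijection from $V$ onto $V'$.

Again by symmetry, it remains to show that $h^{-1}$ is continuous. Let $U$ be a balanced link from $x$ to $y$, and let $y_k\to y$ in $V'$. By Lemma~\ref{l:pair}, $x$ has a compact neighbourhood $O\subset V$ with pairwise disjoint iterates, and the sets $Z_+\cup\bigcup_{n\geq0}\sigma^nO$ and $Z_-\cup\bigcup_{n<0}\sigma^nO$ are closed. So we can choose $f$ such that $\pi_{x'}(f)=P$ for all $x'\in O$. Likewise, we can choose $g$ such that $\pi_{y'}(g)=P$ for all $y'$ near $y$. The same lemma shows that $y'\mapsto\pi_{y'}(b)$ is norm continuous on $V'$, for all $b\in J'$: it suffices to check this for $b=g_0\delta^n$ with $g_0\in C_c(V')$.

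Take $\varphi\in C(X)$ with support in $O$ and $\varphi(x)=1$. Then $\pi_{y_k}(\Phi(\varphi))$ converges in norm to the projection onto $\mathbb{C}U\xi_0$. Hence, for large $k$, there is a link $U_k$ from a point $x_k\in O$ to $y_k$, and $\pi_{y_k}(\Phi(\varphi))$ is a multiple of the projection onto $\mathbb{C}U_k\xi_0$. After adjusting scalars, $U_k\xi_0\to U\xi_0$. For all $f_0\in C(X)$ we then have
\[
f_0(x_k)=\langle\pi_{y_k}(\Phi(f_0))U_k\xi_0,U_k\xi_0\rangle\to f_0(x),
\]
so that $x_k\to x$. Finally, $U_kPU_k^*=P+\pi_{y_k}(\Phi(f)-g)$ converges in norm to $UPU^*$. Therefore $U_k$ is balanced for large $k$, which means that $h^{-1}(y_k)=x_k$.
\end{proof}

\begin{thm}\label{t:general}
Let $\Phi:C^*(\Sigma)\to C^*(\Sigma')$ be a $*$-isomorphism. After reversing time on an invariant clopen subset of $Y$, there is a bijection $h:D(\sigma)\to D(\tau)$, with $h\sigma=\tau h$, that has the following properties.
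\begin{enumerate}[\upshape (i)]
\item If $K$ is separated, then $h$ maps $K$ homeomorphically onto a separated set, $\Phi(I(\alpha(K)))=I(\alpha(hK))$, and $\Phi(I(\omega(K)))=I(\omega(hK))$. The corresponding statement holds for $h^{-1}$.
\item $h$ maps $W(\sigma)$ homeomorphically onto $W(\tau)$, and $\Phi(I(R(\sigma)))=I(R(\tau))$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\Phi$ is oriented. Let $K$ be separated, and let $F$ be the closure of $\bigcup_n\sigma^nK$. Then $(\omega(K),\alpha(K))$ is an attractor--repeller pair in $F$, with complement $\bigcup_n\sigma^nK$. The ideal $I(F)=\bigcap_{x\in K}\ker\pi_x$ is an intersection of primitive ideals of infinite codimension. Hence $\Phi(I(F))=I(F')$, for a closed invariant set $F'$.

Apply Proposition~\ref{p:pair} to the induced isomorphism $C^*(F)\to C^*(F')$, which is oriented. It shows that $h$ is defined and continuous on $K$. By Lemma~\ref{l:pair}, $\omega(hK)\subset Z'_+$ and $\alpha(hK)\subset Z'_-$. Since $I(F')=\bigcap_{y\in hK}\ker\pi_y$, the iterates of $hK$ are dense in $F'$, so both inclusions are equalities. Together with the same argument for $\Phi^{-1}$, this proves (i), and also that $h$ is a bijection from $D(\sigma)$ onto $D(\tau)$.

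By Proposition~\ref{p:pair}, the attractor--repeller pairs of the two systems correspond bijectively. Now (ii) follows, since $W(\sigma)$ is the union of the open sets $V$.
\end{proof}

\section{Totally disconnected chain recurrent sets}\label{s:zero}

We now turn to the question whether $h$ extends to the whole space. In this section the answer will follow from connectedness alone.

\begin{lem}\label{l:ends}
Let $X$ be a closed manifold of dimension at least two, and let $R\subset X$ and $R'\subset Y$ be closed and totally disconnected. Then every homeomorphism $h:X\setminus R\to Y\setminus R'$ extends to a continuous map $X\to Y$, which maps $R$ into $R'$.
\end{lem}

\begin{proof}
The set $R$ is zero-dimensional, so it is nowhere dense and does not separate any connected open set \cite[Chapter~IV]{HW}. Let $z\in R$, and let $O_k$ be a decreasing base of connected open neighbourhoods of $z$. Then $\bigcap_k\overline{h(O_k\setminus R)}$ is a continuum. It is contained in $R'$, because $h^{-1}$ is continuous. Hence it is a single point, and $h$ has a limit at $z$.
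\end{proof}

\begin{thm}\label{t:zero}
Let $\sigma$ and $\tau$ be homeomorphisms of closed connected manifolds of dimension at least two, with totally disconnected chain recurrent sets. Then $C^*(\Sigma)\cong C^*(\Sigma')$ if and only if $\sigma$ and $\tau$ are flip conjugate.
\end{thm}

\begin{proof}
Suppose that the algebras are isomorphic. Since $Y$ is connected, Theorem~\ref{t:general} yields a conjugacy $W(\sigma)\to W(\tau)$, possibly after replacing $\tau$ with $\tau^{-1}$. By Lemma~\ref{l:ends}, this map and its inverse have continuous extensions. By density, these are mutually inverse conjugacies. The converse is clear.
\end{proof}

Akin, Hurley and Kennedy \cite{AHK} have shown that the chain recurrent set of a generic homeomorphism of a closed smooth manifold of dimension at least two is a Cantor set. Thus we have the following.

\begin{cor}\label{c:generic}
Let $X$ be a closed connected smooth manifold of dimension at least two. There is a dense $G_\delta$-subset of the homeomorphism group of $X$, any two elements of which have isomorphic $C^*$-algebras if and only if they are flip conjugate.
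\end{cor}

If the chain recurrent set is finite, as it is for a Morse--Smale diffeomorphism, then the second system can be arbitrary.

\begin{thm}\label{t:MS}
Let $\sigma$ be a homeomorphism of a closed connected manifold of dimension at least two, with finite chain recurrent set. If $\Sigma'$ is a dynamical system on a compact Hausdorff space such that $C^*(\Sigma')\cong C^*(\Sigma)$, then $\Sigma'$ is flip conjugate to $\Sigma$.
\end{thm}

\begin{proof}
The space $Y$ is metrisable, since the algebra is separable. It has no non-trivial invariant clopen subsets, since the algebra has no non-trivial central projections. So Theorem~\ref{t:general} applies to $\tau$ or to $\tau^{-1}$, say to $\tau$. Then $C^*(R(\tau))\cong\bigoplus_iC(\T,M_{p_i})$, where the $p_i$ are the periods of the orbits in $R(\sigma)$. The $i$-th summand is the algebra of an invariant set whose points all have period $p_i$. Each orbit in this set contributes a circle to the spectrum, so there is only one such orbit. Hence $R(\tau)$ and $R(\sigma)$ have the same finite cardinality.

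The ideal $I(R(\sigma))$ is essential, hence so is $I(R(\tau))$, and $W(\tau)$ is dense in $Y$. The extension of $h$ given by Lemma~\ref{l:ends} is therefore surjective. It maps $R(\sigma)$ onto $R(\tau)$, so it is bijective.
\end{proof}

\begin{rem}\label{r:example}
Theorem~\ref{t:zero} fails if the chain recurrent sets are only assumed to be nowhere dense. Let $X$ be the torus obtained by doubling $\T\times[-\infty,\infty]$. For $0<\beta<1$, put $\theta_\beta(t)=(1+t^2)^{\beta/2}$. Let $\sigma_\beta$ fix the two circles $t=\pm\infty$ pointwise, and let it act on both open annuli by
\[
\sigma_\beta(z,t)=(ze^{i\theta_\beta(t+1)-i\theta_\beta(t)},t+1).
\]
The chain recurrent set $R$ consists of the two circles, and every other orbit accumulates on all of $R$. In $n$ steps such an orbit winds through an angle asymptotic to $n^\beta$. A flip conjugacy changes these angles, up to sign, by a bounded amount, so different values of $\beta$ give systems that are not flip conjugate.

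The orbits in $X\setminus R$ form a space $B$ consisting of two tori. Represent them by the points $x=(\zeta e^{i\theta_\beta(t)},t)$, for $\zeta\in\T$ and $0\leq t\leq1$, and conjugate $\pi_x$ by $S_t$, where $(S_t)$ is a path of unitaries from $1$ to $S$. This exhibits the algebra of $\sigma_\beta$ as a unital extension of $C^*(R)$ by $C(B)\otimes\K$. It is homogeneous, meaning that its Busby map is injective at each point of $B$. Letting $\beta$ run through a compact interval $[\beta_0,\beta_1]$ gives a homogeneous extension over $B\times[\beta_0,\beta_1]$. By the homotopy invariance theorem of Pimsner, Popa and Voiculescu \cite{PPV}, the restrictions of such an extension to the two ends are unitarily equivalent. Hence all $\sigma_\beta$ have isomorphic $C^*$-algebras.
\end{rem}

\section{Axiom A diffeomorphisms}\label{s:axiomA}

In this section we extend $h$ over hyperbolic basic sets. This is done in two stages. Proposition~\ref{p:thin} deals with points whose past stays near a suitably small invariant set, and Proposition~\ref{p:extend} removes this restriction.

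We assume that $X$ and $Y$ are closed connected manifolds, and that $\sigma$ and $\tau$ are $C^1$-diffeomorphisms that satisfy Axiom~A and have no cycles. Then $R(\sigma)$ is hyperbolic, its periodic points are dense in it, and its chain components are the finitely many basic sets; see \cite{Bow75,Shu} for this and the other standard facts below. We also assume that $\sigma$ is not transitive, so that $R(\sigma)\neq X$. By an attractor or a repeller we now mean a basic set that is the first or the second member of an attractor--repeller pair. No basic set is both. We fix an oriented isomorphism $\Phi$, and let $h$ be as in Theorem~\ref{t:general}.

\begin{lem}\label{l:lattice}
The equation $\Phi(I(Z))=I(Z')$ defines an order isomorphism $Z\mapsto Z'$ between the closed invariant sets of $\sigma$ and those of $\tau$. Under it, periodic orbits, basic sets, attractors and repellers correspond. Furthermore:
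\begin{enumerate}[\upshape (i)]
\item $\alpha(hK)=\alpha(K)'$ and $\omega(hK)=\omega(K)'$, whenever $K$ is separated or a compact subset of $W(\sigma)$.
\item If $\Lambda$ is a basic set, $x_k\in D(\sigma)$, and $x_k\to\Lambda$, then $hx_k\to\Lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
There are finitely many orbits of period $p$. The $p$-dimensional irreducible representations therefore form a finite disjoint union of circles, one for each such orbit $\gamma$, and $I(\gamma)$ is the intersection of the kernels along that circle. Hence $\Phi$ matches the ideals $I(\gamma)$ of the two systems. Every $I(Z)$ is an intersection of such ideals and of primitive ideals of infinite codimension, which gives the order isomorphism. It matches the attractor--repeller pairs by Proposition~\ref{p:pair}, and hence also the basic sets. Part (i) follows from Theorem~\ref{t:general}, since a compact subset of $W(\sigma)$ is a finite union of separated sets.

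For (ii), let $(Z_+,Z_-)$ be a pair with $\Lambda\subset Z_+$. If $x_k\in Z_+$, then $\alpha(hx_k)\subset Z'_+$, so $hx_k\in Z'_+$. The other terms eventually lie in $V$, and their images tend to $Z'_+$ by both parts of Lemma~\ref{l:pair}. The same argument applies if $\Lambda\subset Z_-$. The intersection of all the sets $Z'_\pm$ thus obtained is $\Lambda'$.
\end{proof}

We fix an infinite basic set $\Lambda$. Its stable and unstable dimensions $s$ and $u$ are positive. We list the local structure that will be used. All of it is also available at $\Lambda'$, where we use primes for $\psi$ and $N$, and take the same constants.
\begin{enumerate}[\upshape (H1)]
\item There is a continuous function $\psi$ on $X$ that decreases strictly along orbits in $W(\sigma)$, is constant on each basic set, and vanishes on $\Lambda$ but on no other basic set. Let $N=\bigcap_{|j|\leq m}\sigma^j(\psi^{-1}[-c,c])$, for small $c>0$ and large $m$. This is a small compact neighbourhood of $\Lambda$ whose largest invariant subset is $\Lambda$. An orbit that leaves $N$, in either direction, does not return. If $K\subset N$, then $\alpha(K)\cap\omega(K)\subset\Lambda$.
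\item By \cite{HPPS}, the local stable manifolds of the points of $\Lambda$ extend to a family of closed $s$-dimensional discs $\Delta^s(x)$, centred at the points $x\in N$ and continuous in the $C^1$-topology, with the following property. There are $\kappa\geq1$ and $\lambda<1$ such that, if $x,\sigma^jx\in N$ with $j\geq0$, then $\sigma^j$ maps $\Delta^s(x)$ into $\Delta^s(\sigma^jx)$ with Lipschitz constant at most $\kappa\lambda^j$. There is a similar family $\Delta^u(x)$ for $\sigma^{-1}$.
\item Fix $e>0$ so small that the closed $e$-neighbourhood of $\Lambda$ lies in $\inte N$, and that $3e$ is an expansivity constant and a scale for the local product structure of $\Lambda$. For $0<\eps\leq e$ there is then an integer $T(\eps)\geq T(e)$ such that $\diam C<\eps$, whenever $\sigma^jC\subset N$ and $\diam\sigma^jC\leq e$ for all $|j|\leq T(\eps)$.
\item If $\Lambda$ is not a repeller, then each $z\in\Lambda$ is a limit of points of $\Delta^s(z)\setminus\Lambda$, cf.\ \cite[Lemma~4.9]{Bow75}. These points lie in $W(\sigma)$, and $\psi$ is positive at them. Moreover, the points whose backward orbit stays in $N$ form a nowhere dense set.
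\end{enumerate}
In particular, $W(\sigma)$ is dense in $X$.

For $0\leq T\leq\infty$, a continuum $C$ is \emph{$T$-unstable} if $\sigma^{-j}C\subset N$ and $\diam\sigma^{-j}C\leq e$, for all integers $j\in[0,T]$. Reversing time defines \emph{$T$-stable} continua. A closed invariant set $Z\subset\Lambda$ is \emph{thin} if it contains no $\infty$-unstable continuum with more than one point. We will use the Appendix only through Proposition~\ref{p:appendix}.

For $x\in N$, let $a(x)=\sup\{j:\sigma^{-j}x\in N\}$ and $b(x)=\sup\{j:\sigma^jx\in N\}$. We say that $x$ has a \emph{finite past} if $a(x)<\infty$ or, equivalently, if $\alpha(x)\cap\Lambda=\emptyset$. Such points lie in $W(\sigma)$, and near $\Lambda$ the property is preserved by $h$ and its inverse. A set or a sequence $K$ has its \emph{past in} $Z$ if $\alpha(K)\cap\Lambda\subset Z$. The following observations, and their versions for reversed time, will be used repeatedly.
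\begin{enumerate}[\upshape (O1)]
\item If a compact set $K\subset N$ has its past in $Z$, and $\omega(K)\cap Z=\emptyset$, then $K$ is separated.
\item If $x_k\to\Lambda$, then $a(x_k)\to\infty$. If also $j_k\geq0$ and $a(x_k)-j_k\to\infty$, then $\sigma^{-j_k}x_k\to\Lambda$, since the orbit of each limit point lies in $N$.
\item There is a compact set $K_-\subset W(\sigma)$, with $\alpha(K_-)\cap\Lambda=\emptyset$, that contains $\sigma^{-a(x)}\Delta^u(x)$ for all $x$ with a finite past that are sufficiently close to $\Lambda$. Indeed, as $x\to\Lambda$, these discs accumulate only at points $w$ with $b(w)=\infty$ and $\sigma^{-1}w\notin\inte N$. Such points form a compact subset of $W(\sigma)\cap\{\psi>0\}$.
\item Let $K\subset W(\sigma)$ be compact, with $\alpha(K)\cap\Lambda=\emptyset$. If $\sigma^{-a_k}x_k\in K$ and $\sigma^{-j_k}x_k\to\Lambda$, then $a_k-j_k\to+\infty$. Otherwise a point of $\Lambda$ would lie in $\alpha(K)$ or in an iterate of $K$. This also applies to $hK_-$ and $\Lambda'$.
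\end{enumerate}

We start by showing that thinness can be transported from one system to the other.

\begin{lem}\label{l:transfer}
Suppose that $\Lambda$ is not a repeller. If $Z'\subset\Lambda'$ is thin, then so is $Z$.
\end{lem}

\begin{proof}
Suppose that $C\subset Z$ is an $\infty$-unstable continuum with more than one point. By (H2) and (H4), after shrinking $C$ there is a continuous map $w:C\to W(\sigma)$ with $w(z)\in\Delta^s(z)$, for all $z\in C$. Put $B=hw(C)$. Since $\omega(w(C))\subset Z$, we have $\omega(B)\subset Z'$, so there is $n$ such that $\tau^jB\subset N'$ for all $j\geq n$. Shrinking $C$ further, we may assume that $\diam\tau^jB\leq e$ for $n\leq j\leq n+T(e)$.

If this diameter exceeded $e$ at a later time, then at the first such time $\tau^jB$ would contain a $T(e)$-unstable continuum of diameter $e$. By Proposition~\ref{p:appendix}(i), $B$ would then contain a point whose $\omega$-limit set misses $Z'$, which is impossible. Hence the diameter never exceeds $e$, and it tends to $0$ by (H3). So all points of $B$ have the same $\omega$-limit set. By Lemma~\ref{l:lattice}, the same is true for $w(C)$, and hence for $C$.

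This common limit set contains a minimal set $M$. Minimal sets of Axiom~A diffeomorphisms are zero-dimensional \cite{Bow70}, so $M$ is thin. By Proposition~\ref{p:appendix}(i), $C$ contains a point whose $\omega$-limit set misses $M$, a contradiction.
\end{proof}

The next lemma controls $h$ in the unstable direction.

\begin{lem}\label{l:unstable}
Let $Z'\subset\Lambda'$ be thin. Let $x_k\to\Lambda$ be points with a finite past, and let $C_k$ be continua with $x_k\in C_k\subset\Delta^u(x_k)$ and $\diam C_k\to0$. If there are $y_k\in hC_k$ such that $(y_k)$ has its past in $Z'$, then $\diam hC_k\to0$.
\end{lem}

\begin{proof}
By (O3), $C_k\subset W(\sigma)$ for large $k$. Suppose, after passing to a subsequence, that $\diam hC_k\geq\eps$, where $0<\eps\leq e$. Put $a_k=a(x_k)$. Choose a subcontinuum $A_k$ of $hC_k$, containing $y_k$, such that
\[
\max_{0\leq j\leq a_k}\diam\tau^{-j}A_k=\eps.
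\]
Let the maximum be attained at $j_k$, and put $B_k=\tau^{-j_k}A_k$. By (H2), $\diam h^{-1}B_k\to0$. If $a_k-j_k$ were bounded along a subsequence, then (O3) would place the sets $h^{-1}B_k$ in a compact subset of $W(\sigma)$, on which $h$ is uniformly continuous. This contradicts $\diam B_k=\eps$, so $a_k-j_k\to\infty$. By (O2) and Lemma~\ref{l:lattice}(ii), $B_k\to\Lambda'$. After discarding finitely many terms, all $B_k$ are therefore $T(\eps/4)$-unstable.

We claim that $\bigcup_kB_k$ has its past in $Z'$. Suppose that $v\in\Lambda'$ is a limit of points of $\tau^{-i_n}B_{k_n}$, where $i_n\to\infty$. By (O4), $a_{k_n}-j_{k_n}-i_n\to\infty$. Hence the iterates of $\tau^{-i_n}B_{k_n}$ have diameter at most $e$ during longer and longer time intervals around $0$. As they follow the orbit of $v$, (H3) yields $\diam\tau^{-i_n}B_{k_n}\to0$. Thus $v$ is the limit of $\tau^{-i_n-j_{k_n}}y_{k_n}$, and it lies in $Z'$.

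Each $B_k$ contains two subcontinua of diameter $\eps/4$ at distance at least $\eps/2$. By Proposition~\ref{p:appendix}(i), there is a compact set $F$ with $\omega(F)\cap Z'=\emptyset$ that meets all of these. So there are $v_k,v'_k\in B_k\cap F$ with $d(v_k,v'_k)\geq\eps/2$. By the claim and (O1), the closure of the set of all these points is separated. Hence $h^{-1}$ is continuous and injective on it. This contradicts $d(h^{-1}v_k,h^{-1}v'_k)\to0$.
\end{proof}

\begin{prop}\label{p:thin}
Suppose that $Z\subset\Lambda$ and $Z'$ are both thin. Let $(x_k)$ be a sequence of points with a finite past, which converges to $z\in\Lambda$ and has its past in $Z$. Then $(hx_k)$ converges and has its past in $Z'$. The corresponding statement holds for $h^{-1}$.
\end{prop}

\begin{proof}
Discarding finitely many terms does not affect the statement. Let $\rho>0$ be small. By Proposition~\ref{p:appendix}(i), a disc of diameter less than $\rho$ around $z$ in $\Delta^u(z)$ contains a point $z^*$ with $\omega(z^*)\cap Z=\emptyset$. For large $k$, choose $x_k^*\in\Delta^u(x_k)$ converging to $z^*$, and a continuum $C_k\subset\Delta^u(x_k)$ of diameter at most $2\rho$ that contains $x_k$ and $x_k^*$. If $z^*\in\Lambda$, then transversality allows us to take $x_k^*\in\Delta^s(z^*)$. If $z^*\notin\Lambda$, then $\psi(z^*)<0$. In both cases, the set $K$ consisting of $z^*$ and the $x_k^*$, for large $k$, satisfies $\omega(K)\cap Z=\emptyset$.

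By (O3), (O4) and (H2), each point of $\Lambda$ that is a limit of points $\sigma^{-j}x_k^*$, with $j\to\infty$, is also the limit of the corresponding points $\sigma^{-j}x_k$. So $K$ has its past in $Z$, and it is separated. Hence $hx_k^*\to hz^*$, and $(hx_k^*)$ has its past in $Z'$.

Now let $v\in\Lambda'$ be the limit of $\tau^{-j_n}hx_{k_n}$, where $j_n\to\infty$. By (O4), $a(x_{k_n})-j_n\to\infty$. Lemma~\ref{l:unstable} applies to the continua $\sigma^{-j_n}C_{k_n}$ and the points $\tau^{-j_n}hx^*_{k_n}$. It shows that the latter points also converge to $v$, so that $v\in Z'$. Thus $(hx_k)$ has its past in $Z'$.

Finally, suppose that $(hx_k)$ has two limit points, at distance $3\eps>0$. Since $(hx_k^*)$ converges, for each $\rho$ we have $\diam hC_k\geq\eps$ for infinitely many $k$. Letting $\rho\to0$ and taking a diagonal sequence contradicts Lemma~\ref{l:unstable}, applied with $y_k=hx_k$.
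\end{proof}

We now pass to the stable direction. Until the end of Proposition~\ref{p:extend}, we assume that $\Lambda$ is not a repeller, and that $s\geq2$ if $\Lambda$ is an attractor. Let $Z'\subset\Lambda'$ be the thin set provided by Proposition~\ref{p:appendix}(ii). By Lemma~\ref{l:transfer}, $Z$ is thin too. If $\Lambda$ is an attractor, then it contains unstable discs, so $Z\neq\Lambda$. In that case we fix a periodic orbit $\gamma\subset\Lambda\setminus Z$.

Call $x\in N$ \emph{regular} if it has a finite past and, in addition, $\omega(x)=\gamma$ when $\Lambda$ is an attractor, or $b(x)<\infty$ when it is not. The regular points are dense near $\Lambda$. This follows from (H4), its version for reversed time, and the density of the stable manifold of $\gamma$ in the basin of an attractor.

\begin{lem}\label{l:stable}
Let $x_k\to\Lambda$ be regular, and let $C_k$ be separated continua with $x_k\in C_k\subset\Delta^s(x_k)$ and $\diam C_k\to0$. Then $\diam hC_k\to0$.
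\end{lem}

\begin{proof}
Suppose that $\diam hC_k\geq\eps$ for all $k$, where $0<\eps\leq e$. Put $b_k=b(x_k)$. If $\Lambda$ is an attractor, then $b_k=\infty$, and $\diam\tau^jhC_k\to0$ as $j\to\infty$, because $hC_k$ is connected and $\omega(hC_k)=\gamma'$ is finite. In either case we can choose a subcontinuum $A_k$ of $hC_k$ such that the maximum of $\diam\tau^jA_k$, over $0\leq j\leq b_k$, equals $\eps$. Let it be attained at $j_k$, and put $B_k=\tau^{j_k}A_k$. As in the proof of Lemma~\ref{l:unstable}, with time reversed, we find that $\diam h^{-1}B_k\to0$, $b_k-j_k\to\infty$, $h^{-1}B_k\to\Lambda$, and $B_k\to\Lambda'$. So $B_k$ is $T(\eps/4)$-stable for large $k$.

By the choice of $Z'$, there are a compact set $E$ with its past in $Z'$, and points $y_k,y'_k\in B_k\cap E$ with $d(y_k,y'_k)\geq\eps/2$. We want these points to have a finite past.

Let $y$ be one of them, and suppose that its past is infinite, so that $\tau^{-m}y\to\Lambda'$. By (H2), (H4) and compactness, there is $c_0>0$ such that $\Delta^s(v)$ contains a point with $\psi'\geq c_0$, for all $v$ near $\Lambda'$. For large $m$, choose such a point $w_m\in\Delta^s(\tau^{-m}y)$, and put $y^{(m)}=\tau^mw_m$. These points have a finite past, lie in $\Delta^s(y)$, and converge to $y$.

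The set $E^*$, consisting of $E$ and all points $y^{(m)}$ obtained in this way, still has its past in $Z'$. Indeed, if points $\tau^{-j}y^{(m)}$ converge to a point of $\Lambda'$, with $y$, $m$ and $j$ all varying, then $m-j\to\infty$ because $\psi'(w_m)\geq c_0$. Hence $d(\tau^{-j}y^{(m)},\tau^{-j}y)\to0$ by (H2).

Furthermore, $h^{-1}y^{(m)}\to h^{-1}y$ as $m\to\infty$. If $\Lambda$ is not an attractor, this holds because $y\in W(\tau)$. If it is, then the compact set consisting of $y$ and the $y^{(m)}$, for large $m$, has $\omega$-limit set $\gamma'$, and is separated by (O1).

After replacing $y_k$ and $y'_k$ with sufficiently close approximations, we may thus assume that they lie in $E^*$, have a finite past, and satisfy $d(y_k,y'_k)\geq\eps/3$. They still tend to $\Lambda'$, and still $d(h^{-1}y_k,h^{-1}y'_k)\to0$. Pass to a subsequence along which both sequences converge, and along which their preimages converge to a common point of $\Lambda$. By Proposition~\ref{p:thin} for $h^{-1}$, both sequences of preimages have their past in $Z$. Proposition~\ref{p:thin} for $h$ now applies to the sequence obtained by interleaving them. It shows that $(y_k)$ and $(y'_k)$ have the same limit, a contradiction.
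\end{proof}

Near an attractor, a stable disc need not be contained in the domain of $h$. The next lemma provides a substitute, and it is the only place where $s\geq2$ is used.

\begin{lem}\label{l:connect}
Let $x$ be a regular point close to $\Lambda$, and let $\Delta\subset\Delta^s(x)$ be a small closed $s$-dimensional disc that contains $x$ and another point $x^*$ with a finite past. Then $\Delta$ contains a separated continuum through $x$ and $x^*$.
\end{lem}

\begin{proof}
If $\Lambda$ is not an attractor, then $\omega(\Delta)\cap\Lambda=\emptyset$ by (O3) with time reversed, so $\Delta$ itself is separated.

Suppose that $\Lambda$ is an attractor. Then $\Delta$ is $\infty$-stable, and $\omega(\Delta)=\gamma$. Choose disjoint closed connected neighbourhoods $B$ and $B^*$ of $x$ and $x^*$ in $\Delta$, consisting of points with a finite past. Then $\alpha(B\cup B^*)\cap\Lambda=\emptyset$. Since $s\geq2$, there are two disjoint arcs in $\Delta$ from $B$ to $B^*$. Let $\eps>0$ be their distance. By Proposition~\ref{p:appendix}(i), applied to $\gamma$ with time reversed, there is a compact set $F$ with $\alpha(F)\cap\gamma=\emptyset$ that meets every subcontinuum of $\Delta$ of diameter at least $\eps$. The set $K=(F\cap\Delta)\cup B\cup B^*$ is separated.

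If $B$ and $B^*$ were in different components of $K$, then a closed subset of $\Delta\setminus K$ would separate them in $\Delta$. Since a disc is unicoherent, some component of this subset would already do so \cite[\S57]{Kur}. That component meets both arcs, so it meets $F$, which is impossible. Hence a component of $K$ is as required.
\end{proof}

\begin{prop}\label{p:extend}
The restriction of $h$ to $W(\sigma)$ has a limit at every point of $\Lambda$.
\end{prop}

\begin{proof}
Let $z\in\Lambda$. Since $h$ is continuous on $W(\sigma)$ and the regular points are dense near $\Lambda$, it suffices to show that $(hx_k)$ converges whenever regular points $x_k$ converge to $z$.

Let $\rho>0$ be small. By (H4), a disc of diameter less than $\rho$ around $z$ in $\Delta^s(z)$ contains a point $z^*\in W(\sigma)$ with $\psi(z^*)>0$. Choose $x_k^*\in\Delta^s(x_k)$ converging to $z^*$. Then $hx_k^*\to hz^*$. For large $k$, $x_k^*$ has a finite past, and Lemma~\ref{l:connect} yields a separated continuum $C_k\subset\Delta^s(x_k)$, of diameter at most $2\rho$, through $x_k$ and $x_k^*$.

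If $(hx_k)$ had two limit points, at distance $3\eps>0$, then for each $\rho$ we would have $\diam hC_k\geq\eps$ for infinitely many $k$. A diagonal sequence with $\rho\to0$ would then contradict Lemma~\ref{l:stable}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t:axiomA}
Let $\sigma$ and $\tau$ be Axiom~A diffeomorphisms without cycles of closed connected manifolds. Suppose that $\sigma$ is not transitive, that each of its attractors has stable dimension at least two, and that each of its repellers has unstable dimension at least two. Then the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $C^*(\Sigma)$ and $C^*(\Sigma')$ are $*$-isomorphic.
\item $\sigma$ and $\tau$ are flip conjugate.
\end{enumerate}
In that case, for every $*$-isomorphism, the map $h:W(\sigma)\to W(\tau)$ of Theorem~\ref{t:general} extends to a conjugacy from $\sigma$ to $\tau$ or to $\tau^{-1}$.
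\end{thm}

\begin{proof}
Only the implication from (i) to (ii), and the final statement, need proof. Since $Y$ is connected, we may assume that the given isomorphism is oriented, after possibly replacing $\tau$ with $\tau^{-1}$. There is at least one attractor, so $\dim X\geq2$.

Let $\Lambda$ be a basic set. If it is finite, then so is $\Lambda'$. Punctured balls around a point of $\Lambda$ are connected, so by Lemma~\ref{l:lattice}(ii) the cluster set of $h$ at this point is a connected subset of $\Lambda'$. Hence $h$ has a limit there. If $\Lambda$ is infinite and not a repeller, then Proposition~\ref{p:extend} applies. If it is an infinite repeller, then the same proposition applies to $\sigma^{-1}$ and $\tau^{-1}$, because the properties of $h$ in Lemma~\ref{l:lattice} and Theorem~\ref{t:general} are symmetric in time. So $h$ extends from the dense set $W(\sigma)$ to a continuous map $X\to Y$.

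Next, we show that $\tau$ satisfies the same hypotheses as $\sigma$. It is not transitive, since $W(\tau)\neq\emptyset$. Let $\Lambda'$ be an attractor, and let $\gamma$ be a periodic orbit in the attractor $\Lambda$. The stable manifold of $\gamma$ contains a closed disc $\Delta\subset W(\sigma)$ of full dimension $s\geq2$. Since $\omega(h\Delta)=\gamma'$, an iterate of $h\Delta$ lies in a local stable manifold of a point of $\gamma'$. By invariance of domain, the stable dimension of $\Lambda'$ is at least $s$. Repellers are treated in the same way.

Therefore $h^{-1}$ also extends continuously. By density, the two extensions are mutually inverse, and they intertwine $\sigma$ and $\tau$.
\end{proof}

\begin{rem}
The theorem applies, for example, to diffeomorphisms whose attractors and repellers are periodic orbits, Smale--Williams solenoids, or Anosov tori of positive codimension, on manifolds of dimension at least three, with arbitrary basic sets of saddle type. We make no claim about the excluded cases. For an attractor with $s=1$ the proof of Lemma~\ref{l:connect} breaks down, and in the transitive case there are no points with a finite past.
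\end{rem}

\appendix

\section{Topological results on continua near a basic set}\label{s:appendix}

This appendix concerns a single basic set $\Lambda$, with $N$, $e$ and $T(\eps)$ as in (H1) and (H3). Its aim is Proposition~\ref{p:appendix}, which produces points with a controlled future or past in all sufficiently large continua. Fix $r\in(0,e]$ such that $\diam C<r$ implies $\diam\sigma^jC<e$, for all $|j|\leq T(e)$. All statements also hold with time reversed.

\begin{lem}\label{l:growth}
Let $C$ be a $T(\eps)$-unstable continuum of diameter at least $\eps$, and let $L\geq T(\eps)$. If $\sigma^LC\subset N$, then $\sigma^LC$ contains an $L$-unstable continuum of diameter at least $r$.
\end{lem}

\begin{proof}
By (H1), $\sigma^jC\subset N$ for $0\leq j\leq L$. By (H3), one of these sets has diameter greater than $e$. Choose a subcontinuum $C_1$ with $\max_{0\leq j\leq L}\diam\sigma^jC_1=e$, and let the maximum be attained at $j$. Since $C_1$ is $T(e)$-unstable, (H3) forces $j>L-T(e)$. Hence $\diam\sigma^LC_1\geq r$.
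\end{proof}

\begin{lem}\label{l:select}
Let $\Gamma\subset\Lambda$ be a closed set that contains no $\infty$-unstable continuum of diameter at least $r$. Then there are $L\geq1$ and a closed set $F_0$, with $\sigma^LF_0\subset F_0$ and $F_0\cap\Gamma=\emptyset$, that have the following property. For each $\eps\in(0,e]$ there is $T$ such that $\sigma^{-T}F_0$ meets every $T(\eps)$-unstable continuum of diameter at least $\eps$.
\end{lem}

\begin{proof}
By compactness in the Hausdorff metric, there are $\eta\in(0,r)$ and $L_0$ such that no $L_0$-unstable continuum of diameter at least $r$ lies in the closed $2\eta$-neighbourhood of $\Gamma$. Each such continuum then has a subcontinuum of diameter $\eta$ at distance at least $\eta$ from $\Gamma$. Put $L=\max(L_0,T(\eta))$ and
\[
F_0=\{x:d(\sigma^{jL}x,\Gamma)\geq\eta\text{ for all }j\geq0\}.
\]
A point whose forward orbit avoids $N$ lies in $F_0$.

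Let $T=\max(L,T(\eps))$, and let $C$ be as in the statement. If $\sigma^TC\not\subset N$, then we are done by (H1). Otherwise, Lemma~\ref{l:growth} and the choice of $\eta$ yield an $L$-unstable continuum $C_0\subset\sigma^TC$ of diameter $\eta$, at distance at least $\eta$ from $\Gamma$. In the same way, either $\sigma^LC_0\not\subset N$, or $\sigma^LC_0$ contains a continuum $C_1$ with the same properties, and so on.

If the process stops, then some point of $C_0$ visits $C_1,\dots,C_j$ at the times $L,\dots,jL$, and is outside $N$ from time $(j+1)L$ on. This point lies in $F_0$. If the process does not stop, then $\bigcap_j\sigma^{-jL}C_j$ is a non-empty subset of $F_0\cap\sigma^TC$.
\end{proof}

The next lemma constructs a set that blocks all large unstable continua, and that no large stable continuum can follow.

\begin{lem}\label{l:walls}
There is a closed set $\Gamma\subset\Lambda$ that meets every $\infty$-unstable continuum in $\Lambda$ of diameter at least $r$, and contains no $\infty$-stable continuum of diameter at least $r$.
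\end{lem}

\begin{proof}
For $z\in\Lambda$, the local product structure gives a continuous injective map
\[
x\mapsto([x,z],[z,x])\in\Delta^u(z)\times\Delta^s(z)
\]
on the closed $3e$-ball around $z$ in $\Lambda$. Its first coordinate is constant on $\infty$-stable continua, and its second coordinate on $\infty$-unstable continua. Put $\varphi_z(x)=d([x,z],z)$.

The family $\mathcal C$ of $\infty$-unstable continua in $\Lambda$ of diameter at least $r$ is compact. If $z\in C\in\mathcal C$, then $\varphi_z$ is not constant on $C$. Hence there are $z_1,\dots,z_m\in\Lambda$ and intervals $J_1,\dots,J_m$ of positive length with the following property: for each $C\in\mathcal C$ there is $i$ such that $C$ lies within $2e$ of $z_i$ and $\varphi_{z_i}(C)\supset J_i$.

Cover $\Delta^s(z_i)$ by finitely many closed sets $B_{il}$. Take these so small that a set of points with the same first coordinate, and with second coordinate in $B_{il}$, has diameter less than $r/m$. For each $i$, choose distinct numbers $t_{il}\in J_i$. Let $\Gamma$ be the union of the sets
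\[
\Gamma_{il}=\{x\in\Lambda:d(x,z_i)\leq2e,\ \varphi_{z_i}(x)=t_{il},\ [z_i,x]\in B_{il}\}.
\]
Every $C\in\mathcal C$ meets $\Gamma$, since for a suitable $i$ its second coordinate is constant and $\varphi_{z_i}$ takes all values $t_{il}$ on it. On the other hand, an $\infty$-stable continuum in $\Lambda$ meets at most one $\Gamma_{il}$ for each $i$, and does so in a set of diameter less than $r/m$. If it is contained in $\Gamma$, then it is covered by $m$ such closed sets, so its diameter is less than $r$.
\end{proof}

\begin{prop}\label{p:appendix}\quad
\begin{enumerate}[\upshape (i)]
\item Let $Z\subset\Lambda$ be thin. For each $\eps\in(0,e]$ there is a compact set $F$, with $\omega(F)\cap Z=\emptyset$, that meets every $T(\eps)$-unstable continuum of diameter at least $\eps$.
\item There is a thin set $Z\subset\Lambda$ with the following property. For each $\eps\in(0,e]$ there is a compact set $E$, with $\alpha(E)\cap\Lambda\subset Z$, that meets every $T(\eps)$-stable continuum of diameter at least $\eps$.
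\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{l:select} with $\Gamma=Z$, and let $F=\sigma^{-T}F_0$. Then $\omega(F)$ is contained in $\bigcup_{0\leq i<L}\sigma^iF_0$, which misses $Z$ because $Z$ is invariant.

For (ii), take $\Gamma$ as in Lemma~\ref{l:walls}, and apply Lemma~\ref{l:select} with time reversed. This yields a closed set $E_0$, with $\sigma^{-L}E_0\subset E_0$ and $E_0\cap\Gamma=\emptyset$, such that a suitable iterate $E=\sigma^TE_0$ meets all continua in question. Let $Z_0=\Lambda\cap\bigcap_{j\geq0}\sigma^{-jL}E_0$. This set is invariant under $\sigma^L$ and misses $\Gamma$. Moreover, $\alpha(E)\cap\Lambda$ is contained in the closed invariant set $Z=\bigcup_{0\leq i<L}\sigma^iZ_0$, which does not depend on $\eps$.

Suppose that $Z$ contains an $\infty$-unstable continuum with more than one point. One of the finitely many closed sets $\sigma^iZ_0$ has interior relative to this continuum, and therefore contains a subcontinuum $C$ with more than one point. Choose a large $n$ such that $L$ divides $n+i$. By Lemma~\ref{l:growth}, $\sigma^nC\subset Z_0$ contains a continuum of diameter at least $r$ that is $n$-unstable, and hence $\infty$-unstable. This continuum meets $\Gamma$, a contradiction. So $Z$ is thin.
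\end{proof}

\end{document}
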